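\documentclass[aps,pre,amsmath,amsfonts,amssymb,nofootinbib,notitlepage,a4paper]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{myth}{Theorem}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mylemma}{Lemma}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}_K}

\begin{document}

\title{A short proof of the localization threshold on trees of large connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bapst's theorem that, on a regular tree with large branching number $K$, the Anderson transition at energy $E$ takes place at a hopping strength asymptotic to $1/(4\rho(E)K\log K)$, where $\rho$ is the density of the potential. Extended states follow from one inequality for the tail of the imaginary part of the Green function. Localization follows from one norm estimate on the kernel that generates the eigenfunction correlator. Neither fractional moments nor the resonant delocalization criterion of Aizenman and Warzel are used. The proof only requires $\rho$ to be bounded and continuous at $E$, and it gives purely absolutely continuous spectrum above the threshold.
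\end{abstract}

\maketitle

\section{Introduction}

A random potential can prevent a quantum particle from spreading, as Anderson discovered in 1958 \cite{Anderson58}. Trees are among the few graphs on which one can say precisely how much disorder this takes (see \cite{AWbook} for general background). Let $\TT$ be the tree with root $0$ in which every vertex has $K\geq 2$ children, and let $T_K$ be its adjacency matrix. We study the operator
\begin{equation}
H=H_{K,t}=-t\,T_K+V
\end{equation}
on $\ell^2(\TT)$, where $t>0$ and the potentials $V_x$ are independent, with a common probability density $\rho$.

For a Borel set $I$, let $P_I$ be the corresponding spectral projector of $H$. The spectral measures and the Green function are
\begin{equation}
\mu_{xy}(I)=\langle\delta_x,P_I\,\delta_y\rangle\ ,\qquad
G(x,y,z)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle=\int\frac{\mu_{xy}(\dd e)}{e-z}\ .
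\end{equation}
The spectrum is \textit{purely absolutely continuous} in $I$ if all the $\mu_{xx}$ are absolutely continuous there. At the other extreme, \textit{exponential dynamical localization} in $I$ means that a wave packet with energies in $I$ has, at all times, an exponentially small probability of being far from its starting point.

The location of the transition between these two regimes for large $K$ was predicted by Abou-Chacra, Anderson and Thouless \cite{ACTA73}; a concise derivation from their integral equation can be found in \cite{PPPRS}. On the mathematical side, localization at strong disorder was proved with fractional moments in \cite{AM93,Ai94}. Extended states at weak disorder were obtained in \cite{Kl98,ASW06,FHS07}, and more recently in \cite{DS25,JLW26,JL26}. Aizenman and Warzel \cite{AW13} found a criterion for extended states that is not restricted to weak disorder. It is expressed through a free energy function, the decay rate of the fractional moments of $G$, and its proof combines a count of distant resonances with large deviation estimates. Bapst \cite{Bapst} bounded this free energy on both sides and so proved the prediction of \cite{ACTA73}. Aggarwal and Lopatto \cite{AL25} went on to establish sharp mobility edges at large fixed $K$, for a class of densities supported on the whole line. Their proof uses both the criterion of \cite{AW13} and the test functions of \cite{Bapst}.

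The purpose of this article is to prove Bapst's theorem directly from the recursion for the Green function. Given an energy $E$, we assume that:
\begin{description}
\item[(A)] $\rho$ is bounded, $\|\rho\|_\infty=\sup\rho<\infty$;
\item[(B)] $\rho$ is continuous at $E$, and $\rho(E)>0$.
\end{description}

\begin{myth}\label{th_main}
Assume \textbf{(A)} and \textbf{(B)}. Set $g_c(E)=\frac{1}{4\rho(E)}$ and $t_K=\frac{g}{K\log K}$, with $0<g\neq g_c(E)$. There is an interval $I=[E-\delta,E+\delta]$, $\delta>0$, such that for all $K$ large enough the operator $H=H_{K,t_K}$ has the following properties.
\begin{itemize}
\item If $g>g_c(E)$, then almost surely the spectrum contains $I$ and is purely absolutely continuous in $I$.
\item If $g<g_c(E)$, then for all $x\in\TT$ and $L\geq0$
\begin{equation}\label{eq_dynloc}
\sum_{y:\,\dist(x,y)=L}\EE\Big[\sup_{\tau\in\RR}\big|\langle\delta_x,P_I\,e^{i\tau H}\delta_y\rangle\big|\Big]\leq Ce^{-\gamma L}\ ,
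\end{equation}
where $C<\infty$ and $\gamma>0$ do not depend on $x$, $L$ or $K$.
\end{itemize}
\end{myth}

This contains Theorem 1 of \cite{Bapst}. The densities considered there are Lipschitz, hence bounded and continuous, and the conclusion for $g>g_c(E)$ is that some continuous spectrum is present near $E$. The localization bound there has the square of the matrix element in (\ref{eq_dynloc}), which is smaller. We need no condition on the tails or on the support of $\rho$. In particular the uniform distribution, which \cite{Bapst} treats numerically, is covered.

The corollary drawn in \cite{Bapst} follows as well. Let $t_c(K)$ be the supremum of those $t_0$ such that, for every $t<t_0$, the spectrum of $H_{K,t}$ is almost surely pure point.

\begin{mycor}\label{cor}
If $\rho$ is bounded and its supremum is approached along points of continuity, then
\begin{equation}
\lim_{K\to\infty}t_c(K)\,K\log K=\frac{1}{4\|\rho\|_\infty}\ .
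\end{equation}
\end{mycor}

In Sec.~\ref{sec_kernels} we reduce the theorem to two lemmas, and relate each of them to an integral kernel in one real variable. Sec.~\ref{sec_bounds} estimates these kernels and proves the lemmas. We conclude in Sec.~\ref{sec_ccl}. The standard arguments that turn the lemmas into spectral statements are written out in the appendix.

\section{The two integral kernels and their derivation}
\label{sec_kernels}

\subsection{Strategy of the proof}

The whole proof involves one auxiliary parameter $\alpha\in(0,1/4]$. We assume throughout that $t<\alpha/2$, and set
\begin{equation}
\begin{aligned}
J&=(E-\alpha,E+\alpha)\ , &\qquad p&=2\|\rho\|_\infty K^2t^2/\alpha\ ,\\
m&=\inf_{|v-E|\leq4\alpha}\rho(v)\ , & M&=\sup_{|v-E|\leq4\alpha}\rho(v)+p\,\|\rho\|_\infty\ .
\end{aligned}
\end{equation}
The two phases are detected by the numbers
\begin{equation}
\lambda_-=4(1-3\alpha)\,m\,Kt\log\frac{\alpha}{2t}\ ,\qquad
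\lambda_+=Kt\left(4M\log\frac{\alpha}{t}+\frac{3}{\alpha}\right)\ .
\end{equation}
The next two lemmas hold for every $K\geq2$ and $E\in\RR$, under assumption \textbf{(A)} alone. The first one says that $\im G$ does not vanish as the real axis is approached.

\begin{mylemma}\label{lem_deloc}
If $p\leq\alpha$ and $\lambda_->1$, there is $c>0$ such that, for all $e\in J$ and $\eta\in(0,\alpha]$,
\begin{equation}
\PP\big(\im G(0,0,e+i\eta)>c\big)\geq\alpha/K\ .
\end{equation}
\end{mylemma}

For a finite subtree $\Lambda$, let $\mu^\Lambda_{xy}$ be the spectral measures of the restriction $H^\Lambda$ of $H$ to $\ell^2(\Lambda)$. The second lemma bounds the total variation $|\mu^\Lambda_{xy}|(J)$, known as the eigenfunction correlator.

\begin{mylemma}\label{lem_loc}
For every finite subtree $\Lambda$ and all $x,y\in\Lambda$ at distance $L\geq1$,
\begin{equation}\label{eq_corr_bound}
\EE\,|\mu^\Lambda_{xy}|(J)\leq(2\alpha M+1)\,(\lambda_+/K)^L\ .
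\end{equation}
\end{mylemma}

As shown in the appendix, the conclusion of Lemma~\ref{lem_deloc} implies that the spectrum almost surely contains $J$ and is purely absolutely continuous there. Similarly, Lemma~\ref{lem_loc} implies that the left side of (\ref{eq_dynloc}) is at most $2(2\alpha M+1)\lambda_+^L$ for any interval $I\subset J$.

Theorem~\ref{th_main} follows at once. Take $t=t_K$ and let $K\to\infty$ at fixed $\alpha$. Then $Kt\to0$, $p\to0$ and $Kt\log(1/t)\to g$, so that
\begin{equation}
\lambda_-\to4g\,(1-3\alpha)\inf_{|v-E|\leq4\alpha}\rho(v)\ ,\qquad
\lambda_+\to4g\sup_{|v-E|\leq4\alpha}\rho(v)\ .
\end{equation}
By \textbf{(B)}, both limits tend to $g/g_c(E)$ as $\alpha\to0$. We fix $\alpha$ so that the first is larger than $1$ if $g>g_c(E)$, or the second is smaller than $1$ if $g<g_c(E)$, and we take $\delta=\alpha/2$.

For Corollary~\ref{cor}, the upper bound on $t_c(K)$ is the first part of the theorem, at a point of continuity where $\rho$ is close to $\|\rho\|_\infty$. For the lower bound, let $4g\|\rho\|_\infty<1$ and $\alpha=1/4$. Since $M\leq(1+p)\|\rho\|_\infty$, for $K$ large we have $\lambda_+<1$ for all $E$ and all $t\leq t_K$. Dynamical localization then holds near every energy, and it implies pure point spectrum by the RAGE theorem \cite{AWbook}.

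\subsection{The recursion for the Green function}

Consider $\TT$ or a finite subtree of it, and orient the edges away from a chosen vertex $x$. Let $\Gamma_y(z)$ be the diagonal Green function at $y$ of the operator restricted to $y$ and its descendants, so that $\Gamma_x(z)=G(x,x,z)$. For any path $x=x_0,x_1,\dots,x_L$ leading away from $x$, the Schur complement formula gives \cite{ACTA73,AW13}
\begin{equation}\label{eq_rec}
\frac{1}{\Gamma_y(z)}=V_y-z-t^2\sum_{y'\text{ child of }y}\Gamma_{y'}(z)\ ,\qquad
G(x,x_L,z)=\Gamma_x(z)\prod_{j=1}^{L}t\,\Gamma_{x_j}(z)\ .
\end{equation}
These relations hold for $\im z>0$. In finite volume they also hold almost surely at any fixed real $z$: going up from the leaves, each denominator is almost surely nonzero.

The sum in (\ref{eq_rec}) is independent of $V_y$, so $\PP(|\Gamma_y|>s)\leq2\|\rho\|_\infty/s$ for all $s>0$. A union bound with $s=\alpha/(Kt^2)$ gives, for any set $Y$ of at most $K$ vertices,
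\begin{equation}\label{eq_union}
\PP\Big(t^2\sum_{y\in Y}|\Gamma_y|>\alpha\Big)\leq p\ .
\end{equation}
This is the only a priori estimate that we need.

\subsection{An inequality for the tail of $\im G$}
\label{sec_tail}

Fix $z=e+i\eta$ with $e\in J$ and $0<\eta\leq\alpha$, and write $\Gamma=G(0,0,z)$. The children of the root carry independent copies $\Gamma_1,\dots,\Gamma_K$ of $\Gamma$. By (\ref{eq_rec}), $1/\Gamma=w-ib$, where
\begin{equation}\label{eq_wb}
w=V_0-e-t^2\sum_{k=1}^K\re\Gamma_k\ ,\qquad
b=\eta+t^2\sum_{k=1}^K\im\Gamma_k>0\ ,\qquad
\frac{1}{\im\Gamma}=\frac{w^2}{b}+b\ .
\end{equation}
We study the truncated tail
\begin{equation}
u(a)=\PP\big(\im\Gamma>a^2,\ t^2|\Gamma|\leq\alpha\big)\ ,\qquad a>0\ .
\end{equation}
With $A=\log\frac{\alpha}{2t}$ and $[s]_+=\max(s,0)$, we claim that
\begin{equation}\label{eq_tail}
a\,u(a)\geq2(1-\alpha)\,m\,Kt\int_{|\log(h/a)|\leq A}u(h)\,\big[1-p-Ku(h)\big]_+\,\dd h
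\qquad\text{for }0<a\leq\sqrt\alpha\ .
\end{equation}
The idea is that one child with $\im\Gamma_k>h^2$, together with a suitable value of $V_0$, is enough to make $\im\Gamma>a^2$.

We first find the child. For $h>0$, consider the event
\begin{equation}
\Omega_h=\Big\{\max_k\im\Gamma_k>h^2,\quad t^2\sum_k|\Gamma_k|\leq2\alpha\Big\}\ .
\end{equation}
Let $B_k=\{\im\Gamma_k>h^2,\ t^2|\Gamma_k|\leq\alpha\}$, which has probability $u(h)$. Let $B'_k$ be the event that $B_k$ occurs, that no other $B_l$ does, and that $t^2\sum_{l\neq k}|\Gamma_l|\leq\alpha$. The $B'_k$ are disjoint subsets of $\Omega_h$. By independence and (\ref{eq_union}), each has probability at least $u(h)(1-p-Ku(h))$. Hence
\begin{equation}\label{eq_omega}
\PP(\Omega_h)\geq Ku(h)\,\big[1-p-Ku(h)\big]_+\ .
\end{equation}

We next integrate over $V_0$. Let $|\log(h/a)|\leq A$ and $w=\pm(1-\alpha)\,th/a$, so that $t^2/\alpha\leq|w|\leq\alpha$. Suppose that the $\Gamma_k$ belong to $\Omega_h$. This value of $w$ then corresponds to $|V_0-E|\leq4\alpha$, so the conditional density of $w$ given the $\Gamma_k$ is at least $m$ there. Moreover $t^2h^2<b\leq3\alpha\leq1\leq\alpha/a^2$, and (\ref{eq_wb}) gives
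\begin{equation}
t^2|\Gamma|\leq\frac{t^2}{|w|}\leq\alpha\ ,\qquad
\frac{1}{\im\Gamma}<\frac{(1-\alpha)^2+\alpha}{a^2}\leq\frac{1}{a^2}\ .
\end{equation}
So all these configurations contribute to $u(a)$. By Fubini's theorem, counting both signs of $w$,
\begin{equation}
u(a)\geq2m\,\frac{(1-\alpha)\,t}{a}\int_{|\log(h/a)|\leq A}\PP(\Omega_h)\,\dd h\ .
\end{equation}
Together with (\ref{eq_omega}), this proves (\ref{eq_tail}).

\subsection{Computation of the finite-volume correlator}
\label{sec_corr}

We now work in a finite subtree $\Lambda$, oriented away from $x$. Let $x=x_0,\dots,x_L=y$ be the path from $x$ to $y$. By (\ref{eq_rec}),
\begin{equation}
G(x,x,z)=\frac{1}{V_x-\phi(z)}\ ,\qquad G(x,y,z)=\frac{\Pi(z)}{V_x-\phi(z)}\ ,
\end{equation}
where $\phi(z)=z+t^2\sum_{x'\text{ child of }x}\Gamma_{x'}(z)$ and $\Pi(z)=\prod_{j=1}^Lt\,\Gamma_{x_j}(z)$. These are rational functions that do not depend on $V_x$. Each $\Gamma_{x'}$ is the Stieltjes transform of a positive measure, so $\phi'\geq1$ on the real axis away from the poles of $\phi$.

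By the Cauchy--Schwarz inequality, every atom $e$ of $\mu^\Lambda_{xy}$ is an atom of $\mu^\Lambda_{xx}$, and therefore solves $\phi(e)=V_x$. For all but finitely many values of $V_x$, no such solution is a pole of $\Pi$, and taking residues gives $\mu^\Lambda_{xy}(\{e\})=\Pi(e)/\phi'(e)$. The substitution $V_x=\phi(e)$, made on each interval of monotonicity of $\phi$, then yields
\begin{equation}\label{eq_average}
\int|\mu^\Lambda_{xy}|(J)\,\rho(V_x)\,\dd V_x=\int_J\rho(\phi(e))\,|\Pi(e)|\,\dd e\ .
\end{equation}

It remains to average over the other potentials at fixed $e\in J$. For $0\leq j\leq L$, let $S_j$ be the sum of $t^2\Gamma_{x'}(e)$ over the children $x'$ of $x_j$ that are not on the path; there are at most $K$ of them. The $S_j$ are independent of each other and of the potentials on the path. Put $w_j=1/\Gamma_{x_j}(e)$ for $1\leq j\leq L$, with the convention $t^2/w_{L+1}=0$. Then
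\begin{equation}
V_{x_j}=e+S_j+w_j+\frac{t^2}{w_{j+1}}\ ,\qquad
\phi(e)=e+S_0+\frac{t^2}{w_1}\ ,\qquad
\Pi(e)=\prod_{j=1}^L\frac{t}{w_j}\ .
\end{equation}
At fixed $S_j$, the change of variables from $(V_{x_1},\dots,V_{x_L})$ to $(w_1,\dots,w_L)$ is triangular, with unit Jacobian. Averaging afterwards over the $S_j$ replaces $\rho$ by the probability densities $\rho_j(\xi)=\EE\,\rho(e+S_j+\xi)$. We obtain
\begin{equation}\label{eq_KS}
\begin{split}
\EE\big[\rho(\phi(e))\,|\Pi(e)|\big]
&=t^L\int\rho_0\Big(\frac{t^2}{w_1}\Big)\prod_{j=1}^L\rho_j\Big(w_j+\frac{t^2}{w_{j+1}}\Big)\frac{\dd w_j}{|w_j|}\\
&=t^L\,(F_L\cdots F_1\rho_0)(0)\ ,
\end{split}
\end{equation}
where $F_j$ acts on non-negative functions by
\begin{equation}\label{eq_F}
(F_jf)(\xi)=\int\rho_j(w+\xi)\,f\Big(\frac{t^2}{w}\Big)\frac{\dd w}{|w|}\ .
\end{equation}
All the integrands are non-negative, so the order of integration is immaterial.

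\subsection{Connection with earlier approaches}

Abou-Chacra, Anderson and Thouless \cite{ACTA73} located the transition by inserting a power-law tail in the linearized recursion for $\im\Gamma$. Their critical tail corresponds to $u(a)\propto1/a$, an exponent singled out by the symmetry $w\leftrightarrow t^2/w$. Inequality (\ref{eq_tail}) is a one-sided version of their equation, which holds with no linearization and no assumption on the form of the tail.

The change of variables in Sec.~\ref{sec_corr} is that of Kunz and Souillard \cite{KS80}, who also considered the Bethe lattice \cite{KS83}. Averaging the correlator over a single potential, as in (\ref{eq_average}), follows Aizenman \cite{Ai94}. Up to a reflection, $tF_j$ has the form of the adjoint of the transfer operator of \cite{Bapst}, with the fractional exponent set to $1$. The cutoff $t^2/\alpha$ is also taken from \cite{Bapst}.

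In both kernels, the constant of the theorem comes from the integral
\begin{equation}\label{eq_ell}
\ell\equiv\int_{t^2/\alpha\leq|w|\leq\alpha}\frac{\dd w}{|w|}=4\log\frac{\alpha}{t}\ .
\end{equation}
The proof is short for two reasons. Inequality (\ref{eq_tail}) bounds $\im G$ itself, so no delocalization criterion is required. For $F_j$ we use a norm that asks for no pointwise decay, so the regularity and the tails of $\rho_j$ play no role.

\section{Bounds on $\im G$ and on the correlator}
\label{sec_bounds}

\subsection{An elementary bound for a symmetric kernel}

A symmetric convolution kernel of mass larger than one has no positive supersolution on a long interval. We prove this by dividing by the supersolution, a classical device that goes back to Barta \cite{Barta}.

\begin{myprop}\label{prop}
Let $A,\beta,R>0$ with $2\beta A>1$. Suppose that $f:[0,R]\to[0,\infty)$ is continuous, that $f(0)>0$, and that
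\begin{equation}\label{eq_super}
f(r)\geq\beta\int_0^R\mathbf{1}(|r-r'|\leq A)\,f(r')\,\dd r'\qquad\text{for all }r\in[0,R]\ .
\end{equation}
Then $R\leq\beta A^2/(2\beta A-1)$.
\end{myprop}

\begin{proof}
The function $f$ does not vanish, because the right side of (\ref{eq_super}) would be positive at its first zero. Divide (\ref{eq_super}) by $f(r)$ and integrate. The set $D=\{(r,r')\in[0,R]^2:|r-r'|\leq A\}$ is symmetric and has area $R^2-[R-A]_+^2\geq2AR-A^2$. Since $s+1/s\geq2$ for $s>0$,
\begin{equation*}
R\geq\frac{\beta}{2}\iint_D\left(\frac{f(r')}{f(r)}+\frac{f(r)}{f(r')}\right)\dd r\,\dd r'\geq\beta\,(2AR-A^2)\ .\qedhere
\end{equation*}
\end{proof}

\subsection{Lower bound on $\im G$}

We prove Lemma~\ref{lem_deloc}, in the notation of Sec.~\ref{sec_tail}. Given the $\Gamma_k$, each value of $\im\Gamma$ is attained for at most two values of $V_0$, by (\ref{eq_wb}). Thus $\im\Gamma$ has no atoms, and $u$ is continuous. It is also non-increasing, it tends to $0$ at infinity, and $u(0^+)\geq1-p>\alpha/K$ by (\ref{eq_union}). We can therefore choose $a_*>0$ with
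\begin{equation}
u(a_*)=\alpha/K\ .
\end{equation}
Then $\PP(\im\Gamma>a_*^2)\geq\alpha/K$, and it suffices to bound $a_*$ from below, uniformly in $e$ and $\eta$.

We may assume that $a_*<\sqrt\alpha$. For $h\geq a_*$, the bracket in (\ref{eq_tail}) is at least $1-2\alpha$. Restrict both $a$ and $h$ to $[a_*,\sqrt\alpha]$, and set
\begin{equation}
r=\log\frac{a}{a_*}\ ,\qquad r'=\log\frac{h}{a_*}\ ,\qquad f(r)=a\,u(a)\ .
\end{equation}
Since $u(h)\,\dd h=f(r')\,\dd r'$ and $(1-\alpha)(1-2\alpha)\geq1-3\alpha$, inequality (\ref{eq_tail}) implies (\ref{eq_super}) with
\begin{equation}
\beta=2(1-3\alpha)\,m\,Kt\ ,\qquad R=\log\frac{\sqrt\alpha}{a_*}\ .
\end{equation}
Here $2\beta A=\lambda_->1$, so Proposition~\ref{prop} gives $2R\leq A\lambda_-/(\lambda_--1)$. In other words,
\begin{equation}
a_*^2\geq c\equiv\alpha\,(2t/\alpha)^{\lambda_-/(\lambda_--1)}\ .
\end{equation}
This constant depends on neither $e$ nor $\eta$, and Lemma~\ref{lem_deloc} is proved.

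\subsection{Upper bound on the correlator}

We prove Lemma~\ref{lem_loc}, in the notation of Sec.~\ref{sec_corr}. If $|\xi|\leq2\alpha$ and $|S_j|\leq\alpha$, then $e+S_j+\xi$ is within $4\alpha$ of $E$. As $\PP(|S_j|>\alpha)\leq p$ by (\ref{eq_union}), we have
\begin{equation}\label{eq_rhoj}
\rho_j\leq M\ \text{ on }[-2\alpha,2\alpha]\ ,\qquad
\int_{|\xi|>\alpha}\rho_j(w+\xi)\,\frac{\dd\xi}{|\xi|}\leq\frac1\alpha\ \text{ for all }w\ .
\end{equation}
With $\ell\geq4\log2>2$ defined by (\ref{eq_ell}), we measure a function $f\geq0$ by
\begin{equation}
N(f)=\sup_{|\xi|\leq\alpha}f(\xi)+\frac1\ell\int_{|\xi|>\alpha}f(\xi)\,\frac{\dd\xi}{|\xi|}\ .
\end{equation}
Split $F_j=F'+F''$ according to whether $|w|\leq\alpha$ or $|w|>\alpha$ in (\ref{eq_F}).

For $F'$, we estimate both terms of $N$ by (\ref{eq_rhoj}), and then substitute $\xi=t^2/w$:
\begin{equation}
\begin{split}
N(F'f)&\leq\Big(M+\frac{1}{\alpha\ell}\Big)\int_{|w|\leq\alpha}f\Big(\frac{t^2}{w}\Big)\frac{\dd w}{|w|}\\
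&=\Big(M+\frac{1}{\alpha\ell}\Big)\int_{|\xi|\geq t^2/\alpha}f(\xi)\,\frac{\dd\xi}{|\xi|}
\leq\Big(M\ell+\frac1\alpha\Big)N(f)\ .
\end{split}
\end{equation}

In $F''$ we have $|t^2/w|\leq\alpha$, hence $f(t^2/w)\leq N(f)$. By (\ref{eq_rhoj}), $F''f\leq N(f)/\alpha$ everywhere. Moreover
\begin{equation}
\iint_{|w|,|\xi|>\alpha}\frac{\rho_j(w+\xi)}{|w\xi|}\,\dd w\,\dd\xi
\leq\frac12\iint_{|w|,|\xi|>\alpha}\rho_j(w+\xi)\Big(\frac{1}{w^2}+\frac{1}{\xi^2}\Big)\dd w\,\dd\xi\leq\frac2\alpha\ ,
\end{equation}
so that $N(F''f)\leq\big(\frac1\alpha+\frac{2}{\alpha\ell}\big)N(f)\leq\frac2\alpha N(f)$.

Adding the two parts gives
\begin{equation}
t\,N(F_jf)\leq t\Big(M\ell+\frac3\alpha\Big)N(f)=\frac{\lambda_+}{K}\,N(f)\ .
\end{equation}
Finally, $f(0)\leq N(f)$ for every $f$, and $N(\rho_0)\leq M+\frac{1}{2\alpha}$ by (\ref{eq_rhoj}). The expectation (\ref{eq_KS}) is therefore at most $(M+\frac{1}{2\alpha})(\lambda_+/K)^L$. Since $J$ has length $2\alpha$, Lemma~\ref{lem_loc} follows from (\ref{eq_average}).

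\section{Conclusion}
\label{sec_ccl}

Both sides of the threshold $4\rho(E)\,Kt\log(1/t)=1$ can be obtained from one step of the recursion for the Green function. Large connectivity helps because $Kt$ is small at the threshold. The side branches then rarely shift the energy by more than $\alpha$, and the logarithm (\ref{eq_ell}) dominates all other contributions.

The conditions $\lambda_->1$ and $\lambda_+<1$ leave a gap at every finite $K$. The argument therefore replaces neither the general criterion of \cite{AW13} nor the analysis of the critical window in \cite{AL25}. It would be interesting to know whether a version of (\ref{eq_tail}) that keeps track of $\re\Gamma$ could close this gap, in particular for bounded potentials.

\appendix
\section{From the two lemmas to the spectrum}

The arguments of this appendix are standard, and do not depend on the size of $K$ or $t$.

\subsection{Absolutely continuous spectrum}

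We use two classical facts \cite{SW86,AWbook}.
\begin{itemize}
\item \textit{Boundary values.} The limit $G(x,x,e+i0)$ exists and is finite for almost every $e$. The absolutely continuous part of $\mu_{xx}$ has density $\pi^{-1}\im G(x,x,e+i0)$. Its singular part is carried by the set of $e$ where $\im G(x,x,e+i\eta)\to\infty$ as $\eta\searrow0$.
\item \textit{Spectral averaging.} If all potentials other than $V_x$ are fixed, then for every Borel set $Z$ the integral $\int\mu_{xx}(Z)\,\dd V_x$ equals the Lebesgue measure of $Z$.
\end{itemize}

Assume the conclusion of Lemma~\ref{lem_deloc}. We first apply the zero--one law of \cite[Lemma 4.1]{AW13}, whose proof is as follows. By Fubini's theorem, for almost every $e\in J$ the boundary values of $\Gamma,\Gamma_1,\dots,\Gamma_K$ almost surely exist and are finite. By (\ref{eq_rec}) they satisfy $\Gamma\neq0$ and $\im\Gamma=t^2|\Gamma|^2\sum_k\im\Gamma_k$. Thus $q=\PP(\im\Gamma(e+i0)=0)$ obeys $q=q^K$. Lemma~\ref{lem_deloc} excludes $q=1$, so $q=0$. Almost surely, then, the absolutely continuous part of $\mu_{00}$ has a positive density almost everywhere in $J$. In particular the spectrum contains $J$.

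Singular spectrum is excluded by the argument of Simon and Wolff \cite{SW86}, used in this way in \cite{AW13}. Let $x$ be any vertex and $y$ a neighbor of $x$ farther from the root. Then $\Gamma_y$ is a copy of $\Gamma$ independent of $V_x$. The set
\begin{equation}
Z=\Big\{e\in J:\ \liminf_{\eta\searrow0}\im\Gamma_y(e+i\eta)=0\Big\}
\end{equation}
does not depend on $V_x$, and it almost surely has zero Lebesgue measure. By (\ref{eq_rec}), $|G(x,x,z)|\leq1/(t^2\im\Gamma_y(z))$, so $Z$ carries the singular part of $\mu_{xx}$ in $J$. Spectral averaging gives $\mu_{xx}(Z)=0$ almost surely. As there are countably many vertices, the spectrum is almost surely purely absolutely continuous in $J$.

\subsection{Dynamical localization}

Let $\Lambda$ run through balls that exhaust $\TT$, and extend $H^\Lambda$ by zero. The finitely supported vectors form a core for $H$, so $H^\Lambda\to H$ in the strong resolvent sense. Hence $\int f\,\dd\mu^\Lambda_{xy}\to\int f\,\dd\mu_{xy}$ for every continuous $f$ with compact support in the open interval $J$. Taking the supremum over such $f$ with $|f|\leq1$, we get, for any interval $I\subset J$,
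\begin{equation}
\sup_{\tau\in\RR}\big|\langle\delta_x,P_I\,e^{i\tau H}\delta_y\rangle\big|\leq|\mu_{xy}|(J)\leq\liminf_{\Lambda}|\mu^\Lambda_{xy}|(J)\ .
\end{equation}
By Fatou's lemma, the expectation of the left side obeys the bound (\ref{eq_corr_bound}). For $L=0$ this bound is trivial. There are at most $2K^L$ vertices at distance $L$ from $x$, so the left side of (\ref{eq_dynloc}) is at most $2(2\alpha M+1)\lambda_+^L$, as claimed.

\begin{thebibliography}{99}

\bibitem{Anderson58} P.~W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).

\bibitem{AWbook} M.~Aizenman and S.~Warzel, \textit{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}, Graduate Studies in Mathematics 168 (AMS, Providence, 2015).

\bibitem{ACTA73} R.~Abou-Chacra, P.~W. Anderson and D.~J. Thouless, J. Phys. C \textbf{6}, 1734 (1973).

\bibitem{PPPRS} G.~Parisi, S.~Pascazio, F.~Pietracaprina, V.~Ros and A.~Scardicchio, \textit{Anderson transition on the Bethe lattice: an approach with real energies}, arXiv:1812.03531.

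\bibitem{AM93} M.~Aizenman and S.~Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).

\bibitem{Ai94} M.~Aizenman, Rev. Math. Phys. \textbf{6}, 1163 (1994).

\bibitem{Kl98} A.~Klein, Adv. Math. \textbf{133}, 163 (1998).

\bibitem{ASW06} M.~Aizenman, R.~Sims and S.~Warzel, Probab. Theory Relat. Fields \textbf{136}, 363 (2006).

\bibitem{FHS07} R.~Froese, D.~Hasler and W.~Spitzer, Commun. Math. Phys. \textbf{269}, 239 (2007).

\bibitem{DS25} R.~Drogin and C.~K. Smart, \textit{The regular tree Anderson model at low disorder}, arXiv:2511.10564.

\bibitem{JLW26} V.~Jak\v{s}i\'c, Y.~Last and S.~Warzel, \textit{A note on extended states on the Bethe lattice}, arXiv:2609.06987.

\bibitem{JL26} V.~Jak\v{s}i\'c and Y.~Last, \textit{Extended states on the Bethe lattice revisited}, arXiv:2610.11611.

\bibitem{AW13} M.~Aizenman and S.~Warzel, \textit{Resonant delocalization for random Schr\"odinger operators on tree graphs}, J. Eur. Math. Soc. \textbf{15}, 1167 (2013), arXiv:1104.0969.

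\bibitem{Bapst} V.~Bapst, \textit{The large connectivity limit of the Anderson model on tree graphs}, J. Math. Phys. \textbf{55}, 092101 (2014), arXiv:1303.4908.

\bibitem{AL25} A.~Aggarwal and P.~Lopatto, \textit{Mobility edge for the Anderson model on the Bethe lattice}, arXiv:2503.08949.

\bibitem{KS80} H.~Kunz and B.~Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).

\bibitem{KS83} H.~Kunz and B.~Souillard, J. Physique Lett. \textbf{44}, 411 (1983).

\bibitem{Barta} J.~Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).

\bibitem{SW86} B.~Simon and T.~Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).

\end{thebibliography}

\end{document}
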